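\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\kk}{\Bbbk}
\newcommand{\A}{\mathsf A}
\newcommand{\To}{\longrightarrow}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\cyc}{cyc}

\begin{document}

\title{Dividing sets, root lattices, and contact elements on all surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mathews proved that the contact elements in the sutured Floer homology of $(D^2\times S^1,F\times S^1)$ are classified by comparable pairs of words. We classify the contact elements of $(\Sigma\times S^1,F\times S^1)$ for every compact connected oriented surface $\Sigma$ with boundary and every set of marked points $F$, over both $\Z$ and $\Z_2$. They are the Pl\"ucker vectors of those summands of a relative homology group of $\Sigma$ which satisfy three explicit algebraic conditions. Each has a first and a last word, as on the disc. We list their orbits under the mapping class group and count them over $\Z_2$; the formula specialises both to the Narayana numbers and to the Gaussian binomial coefficients.

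We also answer two questions of Fink. His exterior algebra model agrees with sutured Floer homology over $\Z$; and on a disc, an integral vector is a nonzero contact element if and only if it satisfies the Pl\"ucker relations and has norm $1$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{A puzzle about curves on surfaces}
\label{sec_puzzle}

We begin with a question which involves no contact geometry.

Let $\Sigma$ be a compact connected oriented surface of genus $g$ with $r\geq1$ boundary circles. Let $F\subset\partial\Sigma$ consist of $2N$ points, at least two on each circle, which cut $\partial\Sigma$ into alternately positive and negative arcs.

\begin{defn}[Dividing set]
A \emph{dividing set} is a properly embedded $1$-manifold $\Gamma\subset\Sigma$ with $\partial\Gamma=F$, which cuts $\Sigma$ into compact subsurfaces $R_+,R_-$ lying on opposite sides of each component of $\Gamma$ and containing the positive and negative arcs respectively. The components of $R_\pm$ are \emph{regions}. We call $\Gamma$ \emph{isolating} if some region misses $\partial\Sigma$. Its \emph{euler class} is $e=\chi(R_+)-\chi(R_-)$.
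\end{defn}
On a disc, the non-isolating dividing sets are the chord diagrams.

Throughout, $\kk$ is $\Z$ or $\Z_2$, ``summand'' means direct summand, and
\[
n=N-\chi(\Sigma),\qquad k=(n-e)/2,\qquad m=n-k.
\]
Write $P$ and $Q$ for the sets of positive and negative arcs, and also for their unions. The module $H=H_1(\Sigma,P;\kk)$ is free of rank $n$. A non-isolating $\Gamma$ gives a summand
\[
L(\Gamma)=H_1(R_+,P;\kk)\subset H
\]
of rank $k$. The puzzle is: \emph{which summands arise in this way?}

The answer uses two structures on $H$. The first is the boundary map $\partial:H\To\kk^P$, whose coordinates we write $\partial_p$. A \emph{root} is a vector $p-p'\in\kk^P$ with $p\neq p'$. The second is a bilinear form. Sliding the endpoints of a class $y\in H$ forwards along $\partial\Sigma$, into the next negative arcs, gives a class $y^\sharp\in H_1(\Sigma,Q;\kk)$, and we take the intersection number
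\[
E(x,y)=x\cdot y^\sharp .
\]
The sign is fixed so that $E(x,x)=1$ when $\partial x$ is a root. Put $L^\perp=\{y\in H: E(L,y)=0\}$.

\begin{defn}[Admissible summand]
\label{def_admissible}
A summand $L\subset H$ is \emph{admissible} if:
\begin{enumerate}
\item[(A1)] $\partial L$ and $\partial L^\perp$ are spanned by roots;
\item[(A2)] $L+L^\perp$ is a summand of $H$;
\item[(A3)] there are a permutation $\alpha$ of $P$ and elements $\gamma_p\in L$ such that $\partial\gamma_p=p-\alpha(p)$ and $E(x,\gamma_p)=\partial_px$, for all $p\in P$ and $x\in L$.
\end{enumerate}
\end{defn}
Only two conditions need checking in each case. Over $\Z_2$, (A2) is vacuous. Over $\Z$, it says that the Gram matrix of $E$ on $L$ has only $0$'s and $1$'s in its Smith normal form, and it implies (A3) (lemma \ref{lem_A3}).

We will show that the summands $L(\Gamma)$ are precisely the admissible ones. For example, take $g=2$, $N=1$, $\kk=\Z$. Then $\partial=0$ and $E$ is the intersection form, so a summand with basis $x,y$ comes from a dividing set exactly when $x\cdot y\in\{0,\pm1\}$. In general the conditions also control how the regions meet the boundary.

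\subsection{Contact elements in $SFH$ of $\Sigma\times S^1$}

\subsubsection{Discs, and a little beyond}

Write $V(\Sigma,F)=SFH(-\Sigma\times S^1,-F\times S^1;\kk)$. A dividing set $\Gamma$ determines an $S^1$-invariant contact structure, and by work of Giroux and Honda every tight contact structure on this sutured manifold arises in this way (see \cite[section 7]{HKM08}). The \emph{contact element} $c(\Gamma)$, defined up to sign, lies in a summand $V(\Sigma,F,e)$ indexed by the euler class. It vanishes exactly when $\Gamma$ is isolating, by Honda--Kazez--Mati\'c \cite{HKM08} and Massot \cite{Massot}.

Let $W(k,m)$ be the set of words with $k$ minus signs and $m$ plus signs. Write $w\preceq w'$ if, for each $i$, the $i$'th minus sign lies at least as far right in $w'$ as in $w$. Mathews \cite{Me09} constructed a basis of $V(D^2,F,e)$ consisting of contact elements $v_w$, $w\in W(k,m)$. His main theorem, proved over $\Z_2$ in \cite{Me09} and over $\Z$ in \cite{Me10}, is as follows.

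\begin{thm}[Mathews]
\label{thm_Mathews}
Among the words occurring in the expansion of a nonzero contact element of $V(D^2,F,e)$ there are a $\preceq$-least word $w_-$ and a $\preceq$-greatest word $w_+$. The assignment $\pm v\mapsto(w_-,w_+)$ is a bijection onto the set of pairs $w_-\preceq w_+$ in $W(k,m)$.
\end{thm}

The last section of \cite{Me09} points out that any $V(\Sigma,F)$ is isomorphic, by cutting along arcs, to the group of a disc, but that in general it has further contact elements. These were classified for the annulus with $|F|=4$ and the punctured torus with $|F|=2$ in \cite{Me11}; the annulus is also treated in \cite{Massot}. We know of no classification for any other surface.

\subsubsection{Classification of contact elements}

For non-isolating $\Gamma$, let $\omega(\Gamma)\in\Lambda^kH$ be a generator of $\Lambda^kL(\Gamma)$. For isolating $\Gamma$, let $\omega(\Gamma)=0$. This model is due to Fink \cite{Fink}, who proved the next theorem over $\Z_2$. He left the integral case as a question, remarking that he had a sketch of an argument.

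\begin{thm}[$SFH$ is an exterior algebra]
\label{thm_model}
There are isomorphisms $\theta:V(\Sigma,F,e)\To\Lambda^kH$ such that $\theta c(\Gamma)=\pm\omega(\Gamma)$ for every dividing set $\Gamma$.
\end{thm}

In the statements which follow we identify the two sides. Our main theorem solves the puzzle, and so describes all contact elements.

\begin{thm}[Contact elements and admissible summands]
\label{thm_main}
For every $(\Sigma,F)$, the nonzero contact elements in $V(\Sigma,F,e)$ are precisely the generators of the lines $\Lambda^kL$, for $L$ an admissible summand of rank $k$. Thus there is a bijection
\[
\left\{\begin{array}{c}\text{Nonzero contact elements}\\ \text{in }V(\Sigma,F,e),\text{ up to sign}\end{array}\right\}
\longleftrightarrow
\left\{\begin{array}{c}\text{Admissible summands}\\ \text{of }H\text{ of rank }k\end{array}\right\}.
\]
\end{thm}

Even for the disc, Fink \cite{Fink} asked for an algebraic characterisation of contact elements. Following \cite{Me10}, define a bilinear form by setting $\langle v_w|v_{w'}\rangle=1$ if $w\preceq w'$, and $0$ otherwise. Call an element of $\Lambda^kH$ \emph{decomposable} if it is a product of $k$ elements of $H$, or equivalently if it satisfies the Pl\"ucker relations.

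\begin{cor}[Equations for chord diagrams]
\label{cor_disc}
Over $\Z$, an element $v\in V(D^2,F,e)$ is a nonzero contact element if and only if it is decomposable and $\langle v|v\rangle=1$.
\end{cor}

\subsubsection{Comparable pairs on any surface}

Cut $\Sigma$ into a disc along arcs running from $P$ to $Q$, and choose a base point on the disc. This transports the basis $v_w$, and with it $\langle\cdot|\cdot\rangle$, to $V(\Sigma,F,e)$. We can say exactly how much of theorem \ref{thm_Mathews} survives.

\begin{thm}[First and last words]
\label{thm_words}
Among the words occurring in any nonzero contact element $v\in V(\Sigma,F,e)$ there are a $\preceq$-least word $w_-$ and a $\preceq$-greatest word $w_+$. Every comparable pair arises. Over $\Z$, moreover:
\begin{enumerate}
\item each comparable pair arises from exactly one contact element $\pm v$ with $\langle v|v\rangle=1$;
\item if $\Sigma$ is not a disc and $0<k<n$, there are infinitely many contact elements in $V(\Sigma,F,e)$, so they are not determined by $(w_-,w_+)$.
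\end{enumerate}
\end{thm}

\subsubsection{Types, and generalised Narayana numbers}
\label{sec_types}

There is still a finite combinatorial classification, once we allow homeomorphisms. For $p\in P$, let $\sigma(p)$ be the previous positive arc along the oriented boundary, and $p^\sharp$ the next negative arc. Write $\cyc$ for the number of cycles of a permutation, and $|\pi|$ for the number of blocks of a partition.

\begin{defn}[Type]
\label{def_type}
A \emph{type of degree $k$} is a tuple $(\alpha,\pi_+,\pi_-,h_+,h_-,\ell)$, where $\alpha$ is a permutation of $P$, $\pi_\pm$ are partitions of $P$, and $h_\pm,\ell\geq0$ are integers, such that:
\begin{enumerate}
\item blocks of $\pi_+$ are unions of cycles of $\alpha$, and blocks of $\pi_-$ are unions of cycles of $\beta=\sigma\circ\alpha^{-1}$;
\item with $s_+=\cyc\alpha-|\pi_+|$ and $s_-=\cyc\beta-|\pi_-|$,
\[
k=N-|\pi_+|+s_++2h_++\ell,\qquad m=N-|\pi_-|+s_-+2h_-+\ell;
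\]
\item $\ell\geq t-1$, where $t$ is the number of blocks of the finest common coarsening $\pi_+\vee\pi_-$.
\end{enumerate}
\end{defn}

A non-isolating dividing set has a type. Its arcs join the initial point of each $p$ to the terminal point of $\alpha(p)$. The partition $\pi_+$ groups the $p$ according to the region containing $p$, and $\pi_-$ according to the region containing $p^\sharp$. Finally, $h_\pm$ is the total genus of $R_\pm$, and $\ell$ is the number of closed curves. The type forgets which regions carry the genus, and which regions the closed curves separate.

Homeomorphisms of $\Sigma$ fixing $\partial\Sigma$ pointwise act on $\Lambda^kH$, and permute the contact elements.

\begin{thm}[Orbits]
\label{thm_orbits}
Over $\Z$ or $\Z_2$, the mapping class group orbits of nonzero contact elements $\pm c(\Gamma)\in V(\Sigma,F,e)$ correspond bijectively to types of degree $k$, by taking the type of $\Gamma$.
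\end{thm}

Over $\Z_2$ we can count. Put $G(s,h)=2^{2hs+s(s+1)/2}\,|Sp_{2h}(\Z_2)|$.

\begin{thm}[Number of contact elements]
\label{thm_count}
The number of nonzero contact elements in $V(\Sigma,F,e)$ over $\Z_2$ is
\[
\sum_{\text{types of degree }k}\ \frac{G(r-1,g)}{G(s_+,h_+)\;G(s_-,h_-)\;2^{\nu}\,|GL_{\ell-t+1}(\Z_2)|},
\]
where $\nu=(\ell-t+1)(t-1)+\ell(n-N+t-2\ell)+\ell(\ell+1)/2$. Each term is the size of the corresponding orbit. When $N\leq3$, the sum is the number of $k$-dimensional subspaces of $\Z_2^n$.
\end{thm}
On a disc every term is $1$, the types are the chord diagrams, and we recover the Narayana numbers of \cite{Me09}.

\subsection{Structure of this paper, sources}

Section \ref{sec_first} collects the facts we quote and shows that $L(\Gamma)$ is admissible. Section \ref{sec_basis} expresses Mathews' basis in the exterior algebra and finds first and last words. Section \ref{sec_contact} proves theorem \ref{thm_model}. Section \ref{sec_lattices} classifies admissible summands up to homeomorphism, and section \ref{sec_main} assembles the main results. Section \ref{sec_further} gives examples.

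Several ideas are borrowed. Besides the model itself, its gluing maps are Fink's, as is the suggestion of comparing it with $SFH$ by showing that the signs have little freedom. On a disc, $E$ is the Euler form of a quiver of type $A$, and noncrossing partitions have been described through subspaces and sublattices by Brady--Watt \cite{BW} and Hubery--Krause \cite{HK}. The computation in lemma \ref{lem_A3} is a form of Wall's parametrisation of orthogonal transformations \cite{Wall}. Proposition \ref{prop_greedy} adapts Gale's greedy argument \cite{Gale} to a basis which is not a Pl\"ucker basis. Lemma \ref{lem_extend} is a relative of Witt's extension theorem, and lemma \ref{lem_homeo} is a variant of the classical surjection onto the symplectic group; compare \cite{Church,Putman}.

\section{First steps}
\label{sec_first}

\subsection{What we use about $SFH$}

A \emph{bypass triple} consists of three dividing sets which agree outside a disc, and which inside it are the three rotations of a family of three parallel arcs. We pass from one to the other two by \emph{bypass surgery} along an arc crossing the three strands. We use the following results of \cite{HKM08,Massot,Me10}; see also the summary in \cite[section 2]{Me11}.
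\begin{enumerate}
\item[(V1)] $V(\Sigma,F)=\bigoplus_eV(\Sigma,F,e)$ is free, and $V(\Sigma,F,e)$ is spanned by the $c(\Gamma)$ of euler class $e$.
\item[(V2)] Inserting an outermost chord, or gluing boundary arcs together compatibly with the markings, induces a linear map which takes each $c(\Gamma)$ to the contact element of the resulting dividing set, up to sign. A gluing map is an isomorphism if each glued arc contains exactly one marked point.
\item[(V3)] The contact elements of a bypass triple sum to zero, for suitable signs.
\item[(V4)] If $\Gamma$ is isolating then $c(\Gamma)=0$.
\end{enumerate}
On a disc we fix a marked point as base point, with a positive arc immediately clockwise of it. The creation operation $B_\pm$ of \cite{Me09} adds a chord cutting off an outermost $\pm$ region, which ends at the new base point. Over $\Z$, the signs of the basis elements $v_w$ are chosen in \cite{Me10} so that the following holds.
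\begin{enumerate}
\item[(V5)] The linear map $v_w\mapsto v_{\pm w}$, which prefixes a symbol, takes $c(\Gamma)$ to $c(B_\pm\Gamma)$ up to sign. The operator $J$ defined by $\langle u|v\rangle=\langle v|Ju\rangle$ takes $c(\Gamma)$ to $\pm c(\rho\Gamma)$, where $\rho$ is anticlockwise rotation by two marked points.
\end{enumerate}
(The direction of $\rho$ can be read off from the fact that $J$ takes the least word to the greatest.)

\subsection{The bilinear form}

By Lefschetz duality, $E$ is unimodular. Let $d_p\in H$ be the class of the path running forwards along $\partial\Sigma$ from $\sigma(p)$ to $p$. Then $d_p^\sharp$ is a short arc cutting off $p$, so
\begin{equation}
\label{eq_d}
E(x,d_p)=\partial_px,\qquad \partial d_p=p-\sigma(p).
\end{equation}
Let $y^\flat$ be obtained by sliding the endpoints of $y$ backwards. Then $E(y,x)=-x^\sharp\cdot y=-x\cdot y^\flat$, and $y^\sharp-y^\flat=\sum_p(\partial_py)\,d_p^\sharp$. Hence
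\begin{equation}
\label{eq_sym}
E(x,y)+E(y,x)=(\partial x,\partial y),\qquad E(x,x)=q(\partial x).
\end{equation}
Here $(\cdot,\cdot)$ is the standard inner product on $\kk^P$. Over $\Z$, $q(u)=(u,u)/2$. Reducing mod $2$, we get the second identity over $\Z_2$, with $q(u)$ equal to half the number of nonzero coordinates of $u$.

For a partition $\pi$ of $P$, let $\A(\pi)\subset\kk^P$ be the summand of vectors which sum to zero on each block. These are exactly the submodules spanned by roots, and $\A(\pi)$ determines $\pi$. Since $\Sigma$ is connected, $\partial H=\A(\{P\})$.

\subsection{Positive regions are admissible}

\begin{lem}
\label{lem_geometric}
Let $\Gamma$ be non-isolating, with $\alpha,\pi_\pm,h_\pm,\ell$ as in section \ref{sec_types}. Then $L=L(\Gamma)$ is an admissible summand of rank $k$, with permutation $\alpha$. Moreover $\partial L=\A(\pi_+)$, $\partial L^\perp=\A(\pi_-)$, $\rk(L\cap L^\perp)=\ell$, and the equations in definition \ref{def_type}(2) hold.
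\end{lem}

\begin{proof}
Excision and duality give $H_i(\Sigma,R_+)\cong H^{2-i}(R_-,Q)$. This vanishes for $i=2$ and is free for $i=1$. Also $H_0(R_+,P)=0$. So $L$ embeds in $H$ as a summand, of rank $N-\chi(R_+)$. This rank is $k$, because $\chi(R_+)+\chi(R_-)=\chi(\Sigma)+N$. Likewise $H_1(R_-,Q)$ is a summand of $H_1(\Sigma,Q)$ of rank $N-\chi(R_-)=m$. It annihilates $L$, so it equals $(L^\perp)^\sharp$. This gives the formulas for $\partial L$ and $\partial L^\perp$, and (A1).

Let $\Gamma^a$ be the union of the arcs of $\Gamma$. Sliding endpoints forwards identifies $L$ with $H_1(R_+,\Gamma^a)$, and duality in $R_+$ identifies $L^*$ with $H_1(R_+,\Gamma)$. The map $L\to L^*$, $y\mapsto E(\cdot,y)$, is then the middle map of the exact sequence
\[
0\To H_1(\Gamma,\Gamma^a)\To H_1(R_+,\Gamma^a)\To H_1(R_+,\Gamma)\To H_0(\Gamma,\Gamma^a).
\]
So its kernel $L\cap L^\perp$ has rank $\ell$, and its cokernel is free. As $H/L^\perp\cong L^*$, this cokernel is $H/(L+L^\perp)$, which gives (A2).

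Let $\gamma_p\in L$ be the arc of $\Gamma$ running from $\alpha(p)$ to the initial point of $p$. Then $(d_p-\gamma_p)^\sharp$ is represented by the same arc reversed, running from $\sigma(p)^\sharp$ to $\alpha(p)^\sharp$ in $R_-$. Hence $d_p-\gamma_p\in L^\perp$, and (A3) follows from \eqref{eq_d}.

Finally, $R_+$ has $\cyc\alpha+\ell$ boundary circles and $R_-$ has $\cyc\beta+\ell$. Computing $N-\chi(R_\pm)$ from this gives the two equations.
\end{proof}

\section{The basis of contact elements}
\label{sec_basis}

In this section $\Sigma$ is a disc, with boundary oriented anticlockwise. We identify $H$ with $\partial H\subset\kk^P$, and extend $E$ to $\Lambda^kH$ by determinants. We write $[\,\cdot\,]$ for $1$ or $0$ according as the enclosed statement is true or false.

\subsection{Words as wedge products}

Name the positive arcs $a_0,\dots,a_m,b_k,\dots,b_1$, clockwise from the base point. Identify $w\in W(k,m)$ with the sequence $0\leq\lambda_1\leq\dots\leq\lambda_k\leq m$, where $\lambda_i$ counts the plus signs before the $i$'th minus sign. Then $\preceq$ is the termwise order. Define
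\[
\omega_w=\omega_\lambda=(b_1-a_{\lambda_1})\wedge\dots\wedge(b_k-a_{\lambda_k}).
\]
This is $\pm\omega(\Gamma)$ for the chord diagram in which the $a_j$ lie in distinct regions and $b_i$ shares a region with $a_{\lambda_i}$.

\begin{lem}[The order is a determinant]
\label{lem_det}
We have $E(\omega_\lambda,\omega_\mu)=[\mu\preceq\lambda]$. The $\omega_\lambda$ form a basis of $\Lambda^kH$.
\end{lem}

\begin{proof}
Since $b_i-a_j=d_{b_i}+\dots+d_{b_1}+d_{a_0}+\dots+d_{a_{j-1}}$, equation \eqref{eq_d} gives
\[
E(\omega_\lambda,\omega_\mu)=\det\big([i'\leq i]-[\lambda_{i'}<\mu_i]\big)_{1\leq i',i\leq k}.
\]
If $\mu\preceq\lambda$, the matrix is unitriangular. If $\lambda_j<\mu_j$ for some $j$, the entries with $i'\leq j\leq i$ form a $j\times(k-j+1)$ block of zeros, and the determinant vanishes. So the $\binom nk$ elements $\omega_\lambda$ have Gram determinant $1$, and hence form a basis.
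\end{proof}

\subsection{Finding the first word greedily}

\begin{prop}
\label{prop_greedy}
Let $v=\sum u_\lambda\omega_\lambda$ be nonzero and decomposable. Then its support $\{\lambda:u_\lambda\neq0\}$ has a least and a greatest element.
\end{prop}

\begin{proof}
We may extend scalars to a field. Write $v=y_1\wedge\dots\wedge y_k$ and $\phi(x)=(E(x,y_1),\dots,E(x,y_k))$. Call $\mu$ \emph{good} if the $k$ vectors $\phi(b_i-a_{\mu_i})$ are independent, i.e.\ if
\[
E(\omega_\mu,v)=\sum_{\lambda\preceq\mu}u_\lambda\neq0.
\]
Minimal elements of the support are good, and every good sequence lies above an element of the support. So a least good sequence, if there is one, is the least element of the support.

Let $H_{i,j}$ be spanned by the differences among $a_0,\dots,a_j,b_1,\dots,b_i$. Put $\lambda_0=\mu_0=0$. We construct $\lambda_1\leq\dots\leq\lambda_k$ inductively, so that for each $i$:
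\begin{enumerate}
\item the vectors $\phi(b_1-a_{\lambda_1}),\dots,\phi(b_i-a_{\lambda_i})$ form a basis of $\phi(H_{i,\lambda_i})$;
\item $\mu_i\geq\lambda_i$ for every good $\mu$.
\end{enumerate}
Suppose this holds for $i-1$, and put $U=\phi(H_{i-1,\lambda_{i-1}})$. For $j\geq\lambda_{i-1}$, the space $H_{i,j}$ is spanned by $H_{i-1,\lambda_{i-1}}$ and the $b_i-a_{j'}$ with $\lambda_{i-1}\leq j'\leq j$. If $\mu$ is good, then $\mu_i\geq\lambda_{i-1}$ and $\dim\phi(H_{i,\mu_i})\geq i>\dim U$. So $\phi(b_i-a_j)\notin U$ for some $j$ with $\lambda_{i-1}\leq j\leq\mu_i$. Let $\lambda_i$ be the least $j\geq\lambda_{i-1}$ with $\phi(b_i-a_j)\notin U$. Then both properties hold for $i$. The resulting $\lambda$ is the least good sequence.

The substitution $a_j\mapsto a_{m-j}$, $b_i\mapsto b_{k+1-i}$ is a linear automorphism of $H$, so preserves decomposability. It permutes the $\pm\omega_\lambda$, reversing their order. Hence there is also a greatest element.
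\end{proof}

\section{Contact considerations}
\label{sec_contact}

We now prove theorem \ref{thm_model} over $\Z$. The case of $\Z_2$, which is Fink's theorem, follows by reduction mod $2$.

\subsection{Discs}

On a disc, define $\theta v_w=\omega_w$. By lemma \ref{lem_det} this is an isomorphism, and $\langle u|v\rangle=E(\theta v,\theta u)$.

\begin{lem}
\label{lem_disc}
For every chord diagram, $\theta c(\Gamma)=\pm\omega(\Gamma)$.
\end{lem}

\begin{proof}
Renaming each $a_j$ as $a_{j+1}$ gives a linear map taking $\omega_w$ to $\omega_{+w}$ and $\omega(\Gamma)$ to $\pm\omega(B_+\Gamma)$. Renaming each $b_i$ as $b_{i+1}$, and multiplying on the left by $b_1-a_0$, takes $\omega_w$ to $\omega_{-w}$ and $\omega(\Gamma)$ to $\pm\omega(B_-\Gamma)$. By (V5), the lemma for $\Gamma$ implies it for $B_\pm\Gamma$.

Equations \eqref{eq_d} and \eqref{eq_sym} give $E(d_p,y)=-E(y,d_{\sigma(p)})$. The $d_p$ span $H$, and $\rho d_{\sigma(p)}=d_p$, so $E(\rho x,y)=-E(y,x)$ on $H$. Hence $\theta J\theta^{-1}=(-1)^k\rho$ on $\Lambda^kH$. By (V5), the lemma for $\Gamma$ implies it for $\rho\Gamma$.

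Every chord diagram is obtained from the diagram with one chord by creations and rotations.
\end{proof}

\begin{lem}[Rigidity]
\label{lem_rigid}
An endomorphism of $V(D^2,F,e)$ which takes each $c(\Gamma)$ to $\pm c(\Gamma)$ is $\pm1$.
\end{lem}

\begin{proof}
Suppose $\mu$ is obtained from $\lambda$ by raising $\lambda_i=j$ to $j+1$. Then $\omega_\lambda-\omega_\mu$ is obtained from $\omega_\lambda$ by replacing the $i$'th factor with $a_{j+1}-a_j$. It comes from a chord diagram: cut off $b_i$ by an outermost chord, and merge the regions of $a_j$ and $a_{j+1}$. So $v_\lambda$, $v_\mu$ and $v_\lambda-v_\mu$ are all eigenvectors, and the eigenvalues agree. Such steps connect all words.
\end{proof}

\subsection{Cutting and gluing}

Choose disjoint \emph{cutting arcs} which cut $\Sigma$ into a disc, each running from the interior of a positive arc to the interior of a negative arc. They can be found one at a time: take a nonseparating arc, slide its ends into position, mark one point on it, and cut.

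Let $\kappa$ assign an odd number of marked points to each cutting arc. Cutting gives a marked disc $D_\kappa$. A chord diagram $\Gamma$ on $D_\kappa$ glues to a dividing set $\bar\Gamma$ on $\Sigma$ of the same euler class. Every dividing set without contractible closed curves is isotopic to some such $\bar\Gamma$. Write $D_1$ for the disc with one point on each cutting arc.

\begin{lem}[Fink's gluing map \cite{Fink}]
\label{lem_Fink}
There is a linear map $\Lambda H(D_\kappa)\to\Lambda H$ taking $\omega(\Gamma)$ to $\pm\omega(\bar\Gamma)$ for every chord diagram $\Gamma$. For $D_1$ it is induced by an isomorphism $H(D_1)\cong H$.
\end{lem}

\begin{proof}
We recall the construction. Let $Y$ be the union of $P$ and the positive segments of the cutting arcs. Let $Y_1,\dots,Y_j$ be the components of $Y$ missing $\partial\Sigma$. The boundary coordinates $\partial_{Y_i}$ give a surjection $H_1(\Sigma,Y)\to\Z^j$ with kernel $H$. Apply the map induced by $H(D_\kappa)\to H_1(\Sigma,Y)$, and then contract with all the $\partial_{Y_i}$; the result lies in $\Lambda H$.

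By excision $L(\Gamma)\cong H_1(\bar R_+,Y)$. If $\bar\Gamma$ has a negative region missing $\partial\Sigma$, this group does not inject into $H_1(\Sigma,Y)$, and the first step gives $0$. If it has such a positive region, the $\partial_{Y_i}$ are dependent on this group, and the second step gives $0$. Otherwise they map it onto $\Z^j$ with kernel $L(\bar\Gamma)$, and we get $\pm\omega(\bar\Gamma)$.

For $D_1$ we have $j=0$. Adjoining the whole of the cutting arcs to the positive arcs changes neither relative homology group, and excision gives the isomorphism.
\end{proof}

By lemmas \ref{lem_disc} and \ref{lem_Fink} and (V2), we have isomorphisms
\[
V(\Sigma,F,e)\cong V(D_1,e)\cong\Lambda^kH(D_1)\cong\Lambda^kH.
\]
Let $\theta$ be their composition. It has the desired effect on dividing sets which meet each cutting arc once.

\subsection{Isolating curves fix the signs}

\begin{proof}[Proof of theorem \ref{thm_model}]
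We claim the following for every $\kappa$ and $e$. \emph{If $\Psi:V(D_\kappa,e)\to V(\Sigma,F,e)$ and $\Psi':V(D_\kappa,e)\to\Lambda^kH$ are any linear maps with $\Psi c(\Gamma)=\pm c(\bar\Gamma)$ and $\Psi'c(\Gamma)=\pm\omega(\bar\Gamma)$ for all chord diagrams $\Gamma$, then $\theta\Psi=\pm\Psi'$.} Such maps exist by (V2) and lemmas \ref{lem_disc} and \ref{lem_Fink}. So the claim implies the theorem, dividing sets with contractible curves being covered by (V4).

We may assume $0\leq k\leq n$, as otherwise both targets vanish. We induct on the number of marked points. For $D_1$ the claim follows from lemma \ref{lem_rigid}.

Now suppose a cutting arc $\zeta$ has at least three marked points. Let $\xi_1,\xi_2,\xi_3$ be the first three, with copies $\xi_i'$ and $\xi_i''$ on $\partial D_\kappa$. Let $U_1$ and $U_2$ be the subgroups of $V(D_\kappa,e)$ spanned by diagrams containing the chords $\xi_1'\xi_2'$ and $\xi_2'\xi_3'$ respectively. Bypass surgery along a boundary-parallel arc shows that $V(D_\kappa,e)=U_1+U_2$.

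In the same way, $U_1$ is spanned by diagrams which contain, besides $\xi_1'\xi_2'$, either $\xi_1''\xi_2''$ or $\xi_2''\xi_3''$. Those of the first kind acquire a contractible curve on gluing, and are killed by $\Psi$ and $\Psi'$. Those of the second kind are obtained by inserting two outermost chords, of opposite signs, into diagrams on the disc with two fewer points on $\zeta$. This insertion induces a linear map by (V2), and changes the glued dividing set only by an isotopy. Composing $\Psi$ and $\Psi'$ with it and applying the induction hypothesis, we find $\theta\Psi=\epsilon_1\Psi'$ on $U_1$, for a sign $\epsilon_1$. Similarly $\theta\Psi=\epsilon_2\Psi'$ on $U_2$. It remains to show $\epsilon_1=\epsilon_2$.

Choose a chord diagram $\Gamma_0$ of euler class $e$ on $D_1$ in which the two copies of one half of $\zeta$ lie in a common region. If $k\geq1$, take one region containing $k+1$ positive arcs, including both copies of the positive half, and cut off the other positive arcs singly. If $k=0$, there is only one negative region. Then $\bar\Gamma_0$ is non-isolating, and is disjoint from a simple closed curve $z$ which meets $\zeta$ once and misses the other cutting arcs.

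Add two parallel copies of $z$ to $\bar\Gamma_0$. The result is isolating, has euler class $e$, and meets $\zeta$ three times. Consider the two bypass surgeries along the segment of $\zeta$ through these three points. Each absorbs the two circles into a finger of $\bar\Gamma_0$ running once around $z$, and so gives a dividing set isotopic to $\bar\Gamma_0$. By an isotopy fixed near this segment, create the further intersections prescribed by $\kappa$, so that the three points become $\xi_1,\xi_2,\xi_3$. Now cut, and push the segment into $D_\kappa$ near the $\xi_i'$. By (V3) we obtain contact elements $u=u_1+u_2$, where $u_i\in U_i$ glues to $\bar\Gamma_0$ and $u$ glues to an isolating dividing set. Then $\Psi'u=0$ by definition, and $\Psi u=0$ by (V4). Hence
\[
0=\theta\Psi u=\epsilon_1\Psi'u_1+\epsilon_2\Psi'u_2=(\epsilon_1-\epsilon_2)\Psi'u_1.
\]
Since $\Psi'u_1=\pm\omega(\bar\Gamma_0)\neq0$, the signs agree.
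\end{proof}

\section{Admissible summands and their isometries}
\label{sec_lattices}

We return to general $\kk$. The plan is to attach a type to an admissible summand by algebra alone, and to show that two summands of the same type differ by a homeomorphism.

\subsection{A normal form}

\begin{defn}[Surface form]
A \emph{form} is a free $\kk$-module $K$ of finite rank, with a linear map $\partial:K\to\A(\{P\})$ and a unimodular bilinear form $E$ satisfying \eqref{eq_sym}. Its \emph{boundary classes} are the unique $d_p\in K$ with $E(x,d_p)=\partial_px$ for all $x$. It is a \emph{surface form}, with partition $\pi$ and permutation $\alpha$, if $\partial K=\A(\pi)$ and $\partial d_p=p-\alpha(p)$. An \emph{isometry} is an isomorphism preserving $E$ and $\partial$.
\end{defn}
Isometries preserve boundary classes. In a surface form, the blocks of $\pi$ are unions of cycles of $\alpha$.

\begin{lem}[Classification of surface forms]
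\label{lem_normal}
Let $K$ be a surface form, and put $s=\cyc\alpha-|\pi|$. Then $\rk K=N-|\pi|+s+2h$ for an integer $h\geq0$. The triple $(\pi,\alpha,h)$ determines $K$ up to isometry. Over $\Z_2$, the isometry group of $K$ has order $G(s,h)$.
\end{lem}

\begin{proof}
Choose a distinguished point in each block of $\pi$. Let $O_1,\dots,O_s$ be the cycles containing no distinguished point. Choose $p_i\in O_i$, and let $p_i'$ be the distinguished point of its block. The $d_p$ sum to zero over each block, by unimodularity. Put $\delta_i=\sum_{p\in O_i}d_p$, so that $\partial\delta_i=0$.

Choose $y_1,\dots,y_s\in K$ with
\begin{equation}
\label{eq_frame}
\partial y_j=p_j-p_j',\qquad E(y_i,y_j)=0\quad\text{for }i<j.
\end{equation}
This can be done in order. The first condition gives $E(y_i,\delta_j)=[i=j]=-E(\delta_j,y_i)$, so the second can be arranged by adding multiples of $\delta_1,\dots,\delta_{j-1}$ to $y_j$.

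Consider the list consisting of the $y_i$ and the $d_p$ with $p$ not distinguished. Its Gram matrix is determined by $\pi$, $\alpha$ and the chosen points, through \eqref{eq_sym} and \eqref{eq_frame}. We show that it is invertible, working modulo an arbitrary prime if $\kk=\Z$. Suppose $x=\sum u_pd_p+\sum u_i'y_i$ has $E(x,\cdot)=0$ on the list. Then $E(x,d_p)=0$ for all $p$, so $\partial x=0$ and $u_i'=E(x,\delta_i)=0$. Now $\partial x=0$ says that $u_p$ is constant on cycles, taking $u_p=0$ at distinguished points. So $x=\sum u_{p_i}\delta_i$, and $u_{p_i}=-E(x,y_i)=0$.

Thus the list is a basis of a submodule $K_0$ of rank $N-|\pi|+s$, and $K=K_0\oplus K_1$, where $K_1=\{x:E(x,K_0)=0\}$. We have $\partial K_1=0$. So $E(K_0,K_1)=0$ too, and $E$ is alternating and unimodular on $K_1$. Hence $K_1$ has a symplectic basis, with $2h$ elements say.

Call a choice of the $y_i$, together with a symplectic basis of $K_1$, a \emph{frame}. In the basis given by a frame, $E$ and $\partial$ have matrices depending only on $(\pi,\alpha,h)$ and the chosen points. This proves uniqueness, and shows that the isometry group acts simply transitively on frames. Over $\Z_2$, $\ker\partial$ has dimension $s+2h$, so there are $2^{s+2h-(j-1)}$ choices of $y_j$. The number of frames is therefore $G(s,h)$.
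\end{proof}

For instance $H$ is a surface form, with one block, permutation $\sigma$, $s=r-1$ and $h=g$.

\subsection{The two sides of a summand}

For a summand $L\subset H$ write
\[
M=L^\perp,\qquad C=L\cap M,\qquad X=L+M.
\]
Since $E$ is unimodular, taking left and right annihilators gives mutually inverse bijections on summands of $H$. In particular, the left annihilator of $X$ is
\[
C^{\circ}=\{x\in L:E(x,L)=0\}.
\]
The left and right radicals $C^\circ$ and $C$ of $E|_L$ are summands of equal rank.

\begin{lem}[Where the permutation comes from]
\label{lem_A3}
Over $\Z$, (A2) implies (A3). Over $\Z_2$, if $N\leq3$ then every subspace is admissible.
\end{lem}

\begin{proof}
In both cases $q$ vanishes only at $0$, so $\partial C^\circ=0$ by \eqref{eq_sym}. That is, $E(C^\circ,d_p)=0$. As $X$ is a summand, $d_p\in X$. Choose $\gamma_p\in L$ with $d_p-\gamma_p\in M$; then $E(x,\gamma_p)=\partial_px$ on $L$. The vectors $u_p=p-\partial\gamma_p$ satisfy
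\[
(u_p,u_{p'})=[p=p']-E(\gamma_{p'},\gamma_p)-E(\gamma_p,\gamma_{p'})+(\partial\gamma_p,\partial\gamma_{p'})=[p=p'].
\]
Over $\Z$, they are orthonormal integer vectors with coordinate sum $1$, and so are distinct elements of $P$. This gives $\alpha$.

Over $\Z_2$ with $N\leq3$, every nonzero element of $\partial H$ is a root, which gives (A1). Also $q(\partial\gamma_p)=E(\gamma_p,\gamma_p)=\partial_p\gamma_p$, so $\partial\gamma_p$ is zero or a root involving $p$. Again the $u_p$ are distinct elements of $P$.
\end{proof}

\begin{lem}[Splitting]
\label{lem_split}
Suppose $L$ satisfies (A2) and (A3). Then $d_p\in X$ and $\partial C=0$, and each of $C,X$ is both the left and the right annihilator of the other. The modules $L/C$, $M/C$ and $X/C=L/C\oplus M/C$ are forms. The boundary classes of $L/C$ and $M/C$ at $p$ have boundaries $p-\alpha(p)$ and $p-\beta(p)$ respectively, where $\beta=\sigma\circ\alpha^{-1}$.
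\end{lem}

\begin{proof}
By (A3), $\eta_p=d_p-\gamma_p$ lies in $M$. So $d_p\in X$, and hence $\partial C^\circ=0$. Therefore $E(x,y)=-E(y,x)$ for $x\in C^\circ$ and $y\in H$. This gives $C^\circ\subset C$, so $C^\circ=C$, and the statement on annihilators follows from (A2).

Thus $E$ and $\partial$ descend to $X/C$. A functional on $X$ killing $C$ extends to $H$, so is $E(\cdot,y)$ for some $y$, necessarily in $X$. Hence $E$ is unimodular on $X/C$. Since $E(L,M)=0$, its matrix is block triangular, and it is unimodular on $L/C$ and $M/C$ as well.

The boundary classes of $L/C$ are the $\gamma_p$. For $y\in M$,
\[
E(y,\eta_p)=\partial_py-(\partial y,\partial\gamma_p)+E(\gamma_p,y)=\partial_{\alpha(p)}y.
\]
So $\eta_p$ is the boundary class of $M/C$ at $\alpha(p)$, and its boundary is $\alpha(p)-\sigma(p)=\alpha(p)-\beta(\alpha(p))$.
\end{proof}

If $L$ is admissible, it follows that $L/C$ and $M/C$ are surface forms. Let their invariants be $(\pi_+,\alpha,h_+)$ and $(\pi_-,\beta,h_-)$, and put $\ell=\rk C$. We call $(\alpha,\pi_+,\pi_-,h_+,h_-,\ell)$ the \emph{type of $L$}. It satisfies conditions (1) and (2) of definition \ref{def_type} by lemma \ref{lem_normal}, and condition (3) by the next lemma. By lemma \ref{lem_geometric}, the type of $L(\Gamma)$ is the type of $\Gamma$.

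\subsection{Extending isometries}

\begin{lem}[Extension]
\label{lem_extend}
Let $L$ be admissible. Then $\ell\geq t-1$. Suppose $L'$ is also admissible, $\rk C'=\ell$, and $f_+:L/C\to L'/C'$ and $f_-:M/C\to M'/C'$ are isometries. Then there is an isometry $f$ of $H$ with $f(L)=L'$ which induces $f_\pm$. Over $\Z_2$, there are exactly $2^\nu|GL_{\ell-t+1}(\Z_2)|$ such $f$, with $\nu$ as in theorem \ref{thm_count}.
\end{lem}

\begin{proof}
Let $\Delta$ be the span of the $d_p$. We have $E(x,\sum u_pd_p)=(\partial x,u)$. So $\Delta$ is the right annihilator of $\ker\partial$, and is a summand of $H$ of rank $N-1$. For the same reason its image in the form $X/C$ is a summand, since $\partial X=\A(\pi_+\vee\pi_-)$ is a summand of $\kk^P$. Further, $\sum u_pd_p$ lies in $C$ exactly when $u$ is constant on the blocks of $\pi_+\vee\pi_-$. So $\Delta\cap C$ has rank $t-1$, and $\ell\geq t-1$. We can therefore write
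\[
C=(\Delta\cap C)\oplus C_1,\qquad X=\Delta\oplus C_1\oplus X_1,
\]
with $\rk C_1=\ell-t+1$ and $\rk X_1=n-N+t-2\ell$.

For $x\in L$ and $y\in M$ we have $E(x,y)=0$ and $E(y,x)=(\partial y,\partial x)$. Hence $\bar f=f_+\oplus f_-$ is an isometry $X/C\to X'/C'$. In particular $\partial X=\partial X'$, so $\Delta\cap C=\Delta\cap C'$; and $\bar f$ takes the class of $d_p$ to the class of $d_p$.

\emph{Step 1: lifting to $X$.} Any isometry of $H$ is the identity on $\Delta$, so let $f$ be the identity there. On $C$, take any isomorphism to $C'$ which is the identity on $\Delta\cap C$. On $X_1$, take any lift of $\bar f$. The resulting $f:X\to X'$ is an isomorphism. It preserves $E$ and $\partial$, since these factor through $X/C$. Over $\Z_2$ the number of choices is
\[
|GL_{\ell-t+1}(\Z_2)|\cdot2^{(\ell-t+1)(t-1)}\cdot2^{\ell(n-N+t-2\ell)}.
\]

\emph{Step 2: extending to $H$.} Take a basis $z_1,\dots,z_\ell$ of $C$, and $y_i\in H$ with $E(y_i,z_j)=[i=j]$. The $y_i$ form a basis of a complement to $X$. The image $y_j'$ of $y_j$ must satisfy
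\[
E(y_j',fx)=E(y_j,x)\ \text{ for }x\in X,\qquad E(y_i',y_j')=E(y_i,y_j)\ \text{ for }i<j.
\]
The solutions of the first condition form a coset of $C'$, as $X'$ is a summand with annihilator $C'$. Since $E(y_i',fz_{i'})=[i=i']$, the second can then be arranged, for $j=1,2,\dots$ in turn, by adding multiples of $fz_1,\dots,fz_{j-1}$ to $y_j'$.

These conditions suffice. Taking $x=d_p$ shows $\partial y_j'=\partial y_j$, and the remaining values of $E$ are then preserved by \eqref{eq_sym}. A linear map $H\to H$ preserving a unimodular form is invertible. Over $\Z_2$ there are $2^{\ell-j+1}$ choices of $y_j'$, so $2^{\ell(\ell+1)/2}$ in all.
\end{proof}

\subsection{Isometries come from homeomorphisms}

\begin{lem}
\label{lem_homeo}
Every isometry of $H$ is induced by a homeomorphism of $\Sigma$ fixing $\partial\Sigma$ pointwise.
\end{lem}

\begin{proof}
Such homeomorphisms act by isometries. The Dehn twist about $z$, in the appropriate direction, acts by $T_z x=x+E(x,z)z$. We compose a given isometry $f$ with homeomorphisms until it becomes the identity.

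Let $\delta_0,\dots,\delta_{r-1}$ be the oriented boundary circles, and choose a positive arc $p_i$ on each. For $i\geq1$ choose $y_i$ with $\partial y_i=p_i-p_0$, so that $E(y_i,\delta_j)=[i=j]$ for $j\geq1$. Let $S=\ker\partial=H_1(\Sigma)$, and let $S_0\subset S$ be the span of $\delta_1,\dots,\delta_{r-1}$, which is the radical of $E|_S$. Then $H$ is spanned by $S$, the $y_i$ and the $d_p$.

The isometry $f$ fixes the $d_p$, hence the $\delta_i$, and induces a symplectic automorphism of $S/S_0$. The mapping class group surjects onto $Sp_{2g}(\Z)$ \cite[chapter 6]{FM}, which surjects onto $Sp_{2g}(\Z_2)$. So we may assume $f$ is trivial on $S/S_0$.

Let $z$ run through nonseparating simple closed curves giving a basis of $S/S_0$. Each $z+\delta_j$ is represented by a simple closed curve, obtained by band sum, and
\[
T_{z+\delta_j}T_z^{-1}x\equiv x+E(x,\delta_j)\,z\pmod{S_0}.
\]
These maps are trivial on $S/S_0$. Since $fy_i-y_i\in S$, we can use them to arrange that $fy_i=y_i+\sum_ju_{ij}\delta_j$.

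For $x\in S$ we have $fx-x\in S_0$, and $E(fy_i,fx)=E(y_i,x)$ gives $E(y_i,fx-x)=0$ for all $i$. So $f$ is the identity on $S$. Similarly $E(fy_i,fy_j)=E(y_i,y_j)$ gives $u_{ij}=u_{ji}$. Twists about simple closed curves in the classes $\delta_i$ and $\delta_i+\delta_j$ are isometries of this same shape, and their matrices $(u_{ij})$ generate the additive group of symmetric matrices. So $f$ is a product of these twists and their inverses.
\end{proof}

\begin{prop}[Type determines orbit]
\label{prop_orbit}
Two admissible summands have the same type if and only if a homeomorphism fixing $\partial\Sigma$ pointwise takes one to the other.
\end{prop}

\begin{proof}
Isometries clearly preserve type. Conversely, given equal types, lemma \ref{lem_normal} supplies $f_\pm$, lemma \ref{lem_extend} extends them to $H$, and lemma \ref{lem_homeo} realises the extension.
\end{proof}

\section{Main results and consequences}
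\label{sec_main}

\subsection{Proof of main theorem}

\begin{lem}[Every type occurs]
\label{lem_build}
Every type is the type of a non-isolating dividing set on $(\Sigma,F)$.
\end{lem}

\begin{proof}
We build a surface with a dividing set, and then recognise it as $\Sigma$. Start from the collar $\partial\Sigma\times[0,1]$, divided by $F\times[0,1]$. For each $p$, attach a band to $\partial\Sigma\times\{1\}$, compatibly with the orientation, from the terminal point of $\alpha(p)$ to the initial point of $p$. Continue the dividing set along its core; the signs on either side match. The new boundary consists of a positive circle for each cycle of $\alpha$ and a negative circle for each cycle of $\beta$.

For each block of $\pi_\pm$, cap off the circles belonging to that block with a single connected oriented surface of sign $\pm$. Choose the genera of these surfaces to sum to $h_\pm$. Since $\sigma=\beta\circ\alpha$, the result has one component for each block of $\pi_+\vee\pi_-$. Each component has regions of both signs.

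Now, $\ell$ times, remove a disc from a positive region and a disc from a negative region, and identify the two circles compatibly with the orientation, to make a closed dividing curve. As $\ell\geq t-1$, we can do this so that the final surface $\Sigma'$ is connected.

The dividing set on $\Sigma'$ is non-isolating and has the prescribed data. By definition \ref{def_type}(2), $N-\chi(R_+)=k$ and $N-\chi(R_-)=m$. Hence
\[
\chi(\Sigma')=\chi(R_+)+\chi(R_-)-N=N-n=\chi(\Sigma).
\]
By the classification of surfaces, the identification $\partial\Sigma'=\partial\Sigma$ extends to a homeomorphism.
\end{proof}

\begin{proof}[Proof of theorems \ref{thm_main} and \ref{thm_orbits}]
By theorem \ref{thm_model}, the nonzero contact elements are the generators of the lines $\Lambda^kL(\Gamma)$. A generator $v$ of $\Lambda^kL$ determines the summand $L=\{x:x\wedge v=0\}$. Each $L(\Gamma)$ is admissible by lemma \ref{lem_geometric}.

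Conversely, let $L$ be admissible. Lemma \ref{lem_build} gives a dividing set $\Gamma$ of the same type. Proposition \ref{prop_orbit} gives a homeomorphism $\varphi$ with $L=\varphi_*L(\Gamma)=L(\varphi\Gamma)$. This proves theorem \ref{thm_main}, and the same two results give theorem \ref{thm_orbits}.
\end{proof}

\subsection{Back to discs and words}

\begin{proof}[Proof of corollary \ref{cor_disc}]
By lemma \ref{lem_det}, $\langle v|v\rangle=E(v,v)$. If $v$ generates $\Lambda^kL$, this is $\det(E|_L)$. For a chord diagram $C=0$, so the determinant is $\pm1$ by lemma \ref{lem_split}. It is positive, because the symmetric part of $E$ is positive definite on a disc.

Conversely, let $v$ be decomposable with $\langle v|v\rangle=1$. Then $v$ is primitive, so generates $\Lambda^kL$ for a summand $L$ on which $E$ is unimodular. Thus $H=L\oplus M$, and (A2) and (A3) hold. On a disc, $\partial$ embeds $L$ and $M$ as summands of $\Z^P$, so the functionals $\partial_p$ span their duals. Hence $L$ and $M$ are spanned by their boundary classes. These are roots or zero by lemma \ref{lem_split}, which gives (A1).
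\end{proof}

\begin{proof}[Proof of theorem \ref{thm_words}]
The identification with $V(D_1,e)$ is induced by an isomorphism $H(D_1)\cong H$, so it preserves decomposability. Proposition \ref{prop_greedy} then gives $w_\pm$. Chord diagrams on $D_1$ give contact elements on $\Sigma$, and by theorem \ref{thm_Mathews} they realise each comparable pair once. By corollary \ref{cor_disc}, they are the only decomposable vectors of norm $1$. This proves (1).

If $\Sigma$ is not a disc, some simple closed curve is nonzero in $H$, and the twist about it is a unipotent automorphism of infinite order. For $0<k<n$ the representation of $SL_n(\Z)$ on $\Lambda^k\Z^n$ has finite kernel. So some basis element $v_w$ has infinite orbit, proving (2).
\end{proof}

\subsection{How many contact elements?}

\begin{proof}[Proof of theorem \ref{thm_count}]
The isometry group of $H$ has order $G(r-1,g)$, and acts transitively on the admissible subspaces of each type. The stabiliser of $L$ preserves $M$ and $C$. By lemma \ref{lem_extend} it surjects onto the product of the isometry groups of $L/C$ and $M/C$, with kernel of order $2^\nu|GL_{\ell-t+1}(\Z_2)|$. Lemma \ref{lem_normal} now gives the size of the orbit. The statement for $N\leq3$ follows from lemma \ref{lem_A3}.
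\end{proof}

\section{Further considerations}
\label{sec_further}

\subsection{Small cases}

Take a pair of pants with $N=3$, so that $n=4$, and let $k=2$. Over $\Z_2$ there is one orbit of size $1$, nine of size $2$, and two of size $8$. The total is $35$, the number of planes in $\Z_2^4$, as lemma \ref{lem_A3} requires.

Take a punctured torus with $N=4$, so that $n=5$, and let $k=2$. There are $7$ orbits of size $1$, $30$ of size $3$, and $5$ of size $6$. So exactly $127$ of the $155$ planes in $\Z_2^5$ give contact elements. Only $50$ of these come from chord diagrams on a given disc $D_1$.

\subsection{The conditions are needed}

On a punctured torus, let $z,z'$ be closed classes with $E(z,z')=1$.

For $N=2$ and $\kk=\Z$, the summand spanned by $z+2d_p$ and $z'$ has Gram determinant $1$, so satisfies (A2) and (A3). Its boundary is spanned by twice a root, so (A1) fails. Thus, away from the disc, a decomposable vector with $E(v,v)=1$ need not be a contact element.

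For $N=4$, take disjoint boundary paths $d_p,d_{p'}$, and let $L$ be spanned by $d_p+z$ and $d_{p'}+z'$. Then $\partial L$ is spanned by two roots. Any class can be moved into $L^\perp$ by adding a closed class, so $\partial L^\perp=\partial H$, and (A1) holds. The Gram determinant is $2$, so (A2) fails over $\Z$. Over $\Z_2$, the sum of the two generators lies in the radical and has nonzero boundary, so (A3) fails.

\subsection{Twisted coefficients}

All our results concern untwisted coefficients. With twisted coefficients, some isolating dividing sets have nonzero invariant, and some contact structures with equal integral invariants are distinguished \cite{Massot}. We do not know an analogue of theorem \ref{thm_main} in that setting.

\begin{thebibliography}{99}

\bibitem{BW}
Thomas Brady and Colum Watt, \emph{A partial order on the orthogonal group}, Comm. Algebra \textbf{30} (2002).

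\bibitem{Church}
Thomas Church, \emph{Orbits of curves under the Johnson kernel}, arXiv:1108.4511.

\bibitem{FM}
Benson Farb and Dan Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{Fink}
Evan Fink, \emph{Combinatorial sutured TQFT as exterior algebra}, arXiv:1210.0238, 2012.

\bibitem{Gale}
David Gale, \emph{Optimal assignments in an ordered set: an application of matroid theory}, J. Combinatorial Theory \textbf{4} (1968).

\bibitem{HKM08}
Ko Honda, William H. Kazez, and Gordana Mati\'c, \emph{Contact structures, sutured Floer homology and TQFT}, arXiv:0807.2431, 2008.

\bibitem{HK}
Andrew Hubery and Henning Krause, \emph{A categorification of non-crossing partitions}, J. Eur. Math. Soc. \textbf{18} (2016); arXiv:1310.1907.

\bibitem{Massot}
Patrick Massot, \emph{Infinitely many universally tight torsion free contact structures with vanishing Ozsv\'ath--Szab\'o contact invariants}, Math. Ann. \textbf{353} (2012); arXiv:0912.5107.

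\bibitem{Me09}
Daniel V. Mathews, \emph{Chord diagrams, contact-topological quantum field theory, and contact categories}, Algebr. Geom. Topol. \textbf{10} (2010); arXiv:0903.1453.

\bibitem{Me10}
Daniel V. Mathews, \emph{Sutured Floer homology, sutured TQFT and noncommutative QFT}, Algebr. Geom. Topol. \textbf{11} (2011), 2681--2739.

\bibitem{Me11}
Daniel V. Mathews, \emph{Sutured TQFT, torsion, and tori}, Internat. J. Math. \textbf{24} (2013); arXiv:1102.3450.

\bibitem{Putman}
Andrew Putman, \emph{Cutting and pasting in the Torelli group}, Geom. Topol. \textbf{11} (2007); arXiv:math/0608373.

\bibitem{Wall}
G. E. Wall, \emph{The structure of a unitary factor group}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{1} (1959).

\end{thebibliography}

\end{document}
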